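\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Lm}{\mathcal L_\mu}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Rigidity of hereditary convexity and concavity principles along optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an even log-concave measure on $\R^n$, $n\geq2$, is hereditarily convex if and only if it is rotationally invariant. This answers a question of Cordero-Erausquin and Eskenazis. For $n\geq5$, we construct an even log-concave measure which violates, in every linear position, the weaker criterion on which the $L_2$ approach to the dimensional Brunn--Minkowski inequality is based. In the positive direction, we obtain a concavity principle with the optimal exponent $1/n$ along Wasserstein geodesics for log-concave Gaussian scale mixtures, such as $e^{-|x|^\alpha}\dd x$ with $1\leq\alpha\leq2$.
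\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted Brunn--Minkowski inequalities and the $L_2$ method}
Let $\dd\mu=e^{-W}\dd x$ be an even log-concave measure on $\R^n$, and let $K,L$ be symmetric convex bodies. The B-inequality says that $t\mapsto\mu(e^tK)$ is log-concave. The dimensional Brunn--Minkowski inequality says that
\begin{equation}\label{eq:bm}
\forall\ t\in[0,1],\qquad \mu\big((1-t)K+tL\big)^{1/n}\geq(1-t)\mu(K)^{1/n}+t\mu(L)^{1/n}.
\end{equation}
Proofs by the $L_2$ method were given for the Gaussian measure in \cite{CFM,EM} and for rotationally invariant measures in \cite{CR}. By \cite{Sar,LMNZ}, both statements follow in general from the logarithmic Brunn--Minkowski inequality, a proof of which appeared in the recent preprint \cite{OAI}. That result is not used below.

The $L_2$ method studies the operator $\Lm u=\Delta u-\langle\nabla W,\nabla u\rangle$ through the quadratic form
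\[
\E_\nu(u)=\int\|\nabla^2u\|_{\HS}^2+\langle\nabla^2W\nabla u,\nabla u\rangle\dd\nu .
\]
Call a probability measure $\nu$ \emph{admissible} if $\dd\nu/\dd\mu$ is even and log-concave. The main example is the normalized restriction $\mu_K$ of $\mu$ to a symmetric convex body $K$. Following Cordero-Erausquin and Eskenazis \cite[Section 4.1]{CE}, an even measure $\mu$ with $W\in C^2(\R^n)$ is \emph{hereditarily convex} if $\langle\nabla W(x),x\rangle\geq0$ everywhere and
\begin{equation}\label{eq:her}
\E_\nu(u)\cdot\int\Lm(|x|^2/2)\dd\nu\ \geq\ \Big(\int\Lm u\dd\nu\Big)^2
\end{equation}
for all admissible $\nu$ and all smooth even $u$ with $\Lm u\in L_2(\nu)$. No boundary condition is imposed when $\nu$ has smooth bounded support.

It is shown in \cite{CE} that this one property yields the B-inequality, inequality \eqref{eq:bm} and concavity principles for weighted marginals, and that rotationally invariant log-concave measures have it. See \cite{AU} for a further study. The first open question of \cite[Section 7.1]{CE} is whether every even log-concave measure is hereditarily convex.

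\subsection{Rigidity of hereditary convexity}
Since the consequences of \eqref{eq:her} now appear to hold in full generality, one might expect a positive answer. Our first result shows that there are no log-concave examples beyond the known ones.

\begin{theorem}\label{thm:rigid}
Let $n\geq2$, let $W\in C^2(\R^n)$ be even, and assume that $\dd\mu=e^{-W}\dd x$ is finite or log-concave. If \eqref{eq:her} holds for all smooth even $u$ and all $\nu=\mu_K$, where $K$ is a smooth symmetric convex body, then $W$ is radial. In particular, an even log-concave measure with positive $C^2$ density is hereditarily convex if and only if it is rotationally invariant.
\end{theorem}

Thus every centered Gaussian measure whose covariance is not a multiple of the identity is a counterexample. Theorem \ref{thm:rigid} also determines the range of a criterion for the B-inequality put forward by Cordero-Erausquin, Livshyts and Rotem \cite[Proposition 1.3]{CLR}.

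\begin{corollary}\label{cor:T}
Let $n\geq2$ and let $W\in C^2(\R^n)$ be even and convex. Suppose that a measurable field $T$ of symmetric matrices satisfies $T(x)x=\nabla W(x)$, $T+\nabla^2W\succeq0$ and
\[
\int\langle T\nabla v,\nabla v\rangle\dd\nu\leq\int\|\nabla^2v\|_{\HS}^2\dd\nu
\]
for all admissible $\nu$ and all smooth even $v$. Then $W$ is radial.
\end{corollary}

\subsection{The exponent accessible to the $L_2$ method}
Much less than \eqref{eq:her} is needed for \eqref{eq:bm}. Kolesnikov and Livshyts \cite{KL}, building on \cite{KM}, showed that \eqref{eq:bm} holds with exponent $p$ in place of $1/n$ provided that, for all smooth symmetric convex bodies $K$ and all even $u$,
\begin{equation}\label{eq:KL}
\Lm u=1\ \text{ in }K\quad\Longrightarrow\quad\E_{\mu_K}(u)\geq p.
\end{equation}
Estimates of this type are behind \cite{EM,CR} and the general bound of \cite{Liv}; see \cite{EGT,Yan} for later work. Inequality \eqref{eq:bm} is linearly invariant while \eqref{eq:KL} is not, so one is free to choose the scalar product first. This freedom is not enough.

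\begin{theorem}\label{thm:exp}
For every $n\geq2$ and $\e>0$ there is a finite even log-concave measure $\mu$ on $\R^n$, with positive smooth density, which has the following property. For every scalar product on $\R^n$, there are a smooth symmetric convex body $K$ and a smooth even function $u$ on $K$ such that
\[
\Lm u=1\ \text{ in }K\qquad\text{and}\qquad\E_{\mu_K}(u)\leq\frac{3}{4(n-1)}+\e .
\]
In particular, for $n\geq5$ and small $\e$, no linear image of $\mu$ satisfies \eqref{eq:KL} with $p=1/n$.
\end{theorem}

\subsection{Concavity principles along optimal transport}
The form $\E_\nu(u)$ is the second derivative of the relative entropy $D(\nu\|\mu)=\int\log\frac{\dd\nu}{\dd\mu}\dd\nu$ along the Wasserstein geodesic with initial velocity $\nabla u$. This suggests an entropic version of \eqref{eq:bm}, as studied by Aishwarya and Rotem \cite{AR}. The difficulty is that a geodesic between admissible measures need not consist of admissible measures, so \eqref{e% 
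q:her} cannot be applied along it. We avoid this with an $L_1$ estimate which is used only at the endpoints.

\begin{theorem}\label{thm:disp}
Let $W:\R^n\to\R$ be convex and such that
\begin{equation}\label{eq:mix}
e^{-W(x)}=\int_{(0,\infty)}e^{-s|x|^2/2}\dd m(s)
\end{equation}
for a finite positive measure $m$. If $(\nu_t)_{t\in[0,1]}$ is the Wasserstein geodesic between two admissible measures for $\dd\mu=e^{-W}\dd x$, then
\begin{equation}\label{eq:disp}
t\longmapsto e^{-D(\nu_t\|\mu)/n}
\end{equation}
is concave on $[0,1]$.
\end{theorem}

By Bernstein's theorem, this applies to $W(x)=|x|^\alpha$ for $1\leq\alpha\leq2$. Dilates of a small ball show that $1/n$ cannot be increased. For these weights, Theorem \ref{thm:disp} strengthens the main theorem of \cite{CE}; see Remark \ref{rem:marg}. It does not extend to general weights.

\begin{corollary}\label{cor:disp}
For $n\geq5$ there is an even log-concave measure $\mu$ on $\R^n$ such that, for every scalar product, \eqref{eq:disp} is strictly convex along some Wasserstein geodesic consisting of admissible measures.
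\end{corollary}

\subsection*{Structure of the paper}
Section \ref{sec:pre} collects the results that we quote. In Section \ref{sec:tube} we evaluate the $L_2$ method on thin tubes, and in Section \ref{sec:neg} we deduce the negative results. Theorem \ref{thm:disp} is proved in Section \ref{sec:pos}. Section \ref{sec:last} contains further remarks.

\subsection*{Related work}
The failure of the strong B-inequality for non-isotropic Gaussian measures \cite{CR20} is an earlier obstruction of a similar flavor. For the standard Gaussian measure, Aishwarya and Li \cite{AL} proved an entropic form of \eqref{eq:bm} for a different coupling. In the same case, \cite{AR} reduces Theorem \ref{thm:disp} to a Poincar\'e inequality for the interpolants, which we understand was recently proved by Han and Zhu \cite{HZ}. We therefore claim Theorem \ref{thm:disp} as new only for non-Gaussian weights. Its main ingredient is the Stein kernel of Fathi \cite{Fat}. Gaussian mixtures were brought to these problems in \cite{ENT}.

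We have not been able to prove a sharp entropic form of \eqref{eq:bm} for all even log-concave weights, or even for all radial ones. These problems are stated in Section \ref{sec:last}.

\section{Preliminaries}\label{sec:pre}

For a symmetric matrix $A$, we write $A_\pm\succeq0$ for its positive and negative parts.

\subsection{The Neumann problem}
Let $W$ be smooth, $K$ a smooth convex body and $f$ a smooth function on $K$ with $\int f\dd\mu_K=0$. Then $\Lm v=f$ has a smooth solution with vanishing normal derivative. It is unique up to constants, so it is even if $W$, $K$ and $f$ are. The boundary term in the weighted Reilly formula (see \cite{KM}) is nonnegative by convexity of $K$. Hence
\begin{equation}\label{eq:reilly}
\E_{\mu_K}(v)\leq\int f^2\dd\mu_K .
\end{equation}

\subsection{Optimal transport}
We use the following facts from McCann \cite{McC}. Let $\nu_0,\nu_1$ be absolutely continuous with finite second moments. There is a convex function $\psi$ such that $\nabla\psi$ pushes $\nu_0$ to $\nu_1$ and $\nabla\psi^*$ is its inverse almost everywhere. The geodesic $\nu_t$ is the image of $\nu_0$ under $x_t=(1-t)x+t\nabla\psi(x)$, and it has a density $\rho_t$. For $\nu_0$-almost every $x$, the Alexandrov Hessian $A=\nabla^2\psi(x)$ is positive definite and
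\begin{equation}\label{eq:MA}
\nabla^2\psi^*(\nabla\psi(x))=A^{-1},\qquad\rho_0(x)=\rho_t(x_t)\det\big((1-t)I+tA\big).
\end{equation}

\subsection{Stein kernels}
The next statement is due to Fathi \cite[Section 2]{Fat} and relies on estimates of Klartag \cite{Kla}.

\begin{lemma}\label{lem:stein}
Let $\dd\rho=e^{-U}\dd x$ be a centered probability measure with $U$ smooth and $\nabla^2U\succeq sI$, where $s>0$. There is a field $\tau$ of symmetric matrices with $0\preceq\tau\preceq s^{-1}I$ such that
\[
\int\langle x,Y\rangle\dd\rho=\int\tr(\tau\,\nabla Y)\dd\rho
\]
for every smooth vector field $Y$ with bounded derivative.
\end{lemma}

Here $\tau=\nabla^2\Theta\circ\nabla\Theta^*$, where $\Theta$ is the convex function such that $\nabla\Theta$ pushes $e^{-\Theta}\dd z$ to $\rho$. To see the constant, note that $\Theta$ is smooth and $\Lambda=\sup\|\nabla^2\Theta\|_{\rm op}$ is finite; see \cite[Section 3.1]{LSX} for the present generality. Caffarelli's contraction theorem \cite{Caf} then gives $\Lambda\leq\sqrt{\Lambda/s}$.

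\section{The $L_2$ method on thin tubes}\label{sec:tube}

Let $W\in C^2(\R^n)$ be even and fix a unit vector $d$ with $\int_\R e^{-W(\sigma d)}\dd\sigma<\infty$. Write $x=\sigma d+z$ with $z\perp d$. Let $\lambda$ be the probability measure on the line $\R d$ with density proportional to $e^{-W}$.

\begin{lemma}\label{lem:tube}
Let $F_1,\dots,F_r$ be continuous functions on $\R^n$ which are $\lambda$-integrable. There are smooth symmetric convex bodies $K_k$ such that
\[
\int F_j\dd\mu_{K_k}\longrightarrow\int F_j\dd\lambda\quad(1\leq j\leq r)\qquad\text{and}\qquad\int\Lm(|x|^2/2)\dd\mu_{K_k}\longrightarrow n-1.
\]
\end{lemma}

\begin{proof}
Let $\lambda_R$ be the normalized restriction of $\lambda$ to $\{|\sigma|\leq R\}$, and let $C_{R,\eta}=\{|\sigma|\leq R,\ |z|\leq\eta\}$. For every continuous $F$ we have $\int F\dd\mu_{C_{R,\eta}}\to\int F\dd\lambda_R$ as $\eta\to0$. Moreover, $C_{R,\eta}$ is a Hausdorff limit of smooth symmetric convex bodies.

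Since $\Lm(|x|^2/2)=n-\langle\nabla W,x\rangle$, integration by parts on the line gives
\[
\int\Lm(|x|^2/2)\dd\lambda_R=n-1+\frac{2Re^{-W(Rd)}}{\int_{-R}^Re^{-W(\sigma d)}\dd\sigma}.
\]
By integrability, the last term tends to zero along some sequence $R\to\infty$. Also $\int F_j\dd\lambda_R\to\int F_j\dd\lambda$. A diagonal choice completes the proof.
\end{proof}

Our test functions combine a dilation of the cross-sections of the tube with a bending of its axis. Fix a unit vector $e\perp d$, a smooth even function $b$ and a smooth odd function $g$ on $\R$. The function
\begin{equation}\label{eq:test}
u(x)=\tfrac12\,b(\sigma)|z|^2+g(\sigma)\langle e,z\rangle
\end{equation}
is even. On the axis $z=0$,
\[
\nabla u=g\,e,\qquad\nabla^2u=b\,(I-d\otimes d)+g'\,(d\otimes e+e\otimes d).
\]
Therefore, on the axis,
\begin{align}
\Lm u&=(n-1)b-g\,\partial_eW,\label{eq:axis1}\\
\|\nabla^2u\|_{\HS}^2+\langle\nabla^2W\nabla u,\nabla u\rangle&=(n-1)b^2+2(g')^2+g^2\,\partial_e^2W.\label{eq:axis2}
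\end{align}
The bending $g$ enters \eqref{eq:axis1} linearly but \eqref{eq:axis2} only quadratically. All the negative results come from this discrepancy.

\section{Proofs of Theorems \ref{thm:rigid} and \ref{thm:exp}}\label{sec:neg}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We may assume that $W$ is not constant. Then $e^{-W}$ is integrable on $\R d$ for almost every unit vector $d$. If $\mu$ is finite, this follows from polar coordinates. If $W$ is convex, it grows at least linearly on every line through the origin on which it is not constant, and the lines on which it is constant form a proper subspace.

Fix such a $d$, a unit vector $e\perp d$ and an odd function $g\in C_c^\infty(\R)$. Set
\[
P=\int g\,\partial_eW\dd\lambda,\qquad Q=\int2(g')^2+g^2\,\partial_e^2W\dd\lambda .
\]
For $\eta\in\R$, apply \eqref{eq:her} on the bodies of Lemma \ref{lem:tube} to the function \eqref{eq:test} built from $b\equiv1$ and $\eta g$. By \eqref{eq:axis1} and \eqref{eq:axis2}, in the limit we get
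\[
(n-1+\eta^2Q)(n-1)\geq(n-1-\eta P)^2 .
\]
Equality holds at $\eta=0$, so differentiating there gives $P=0$.

The continuous function $\sigma\mapsto\partial_eW(\sigma d)$ is odd, and $g$ is an arbitrary odd test function. Hence $\partial_eW$ vanishes on $\R d$. Thus $\nabla W(x)$ is parallel to $x$ on a dense set, and so everywhere. Spheres are connected for $n\geq2$, so $W$ is radial.

Conversely, if $W=w(|x|)$ is convex, then $w$ is nondecreasing and $t\mapsto w(e^t)$ is convex. Such measures are hereditarily convex by \cite[Section 4.1]{CE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:T}]
We follow the computation of \cite[Section 4.1]{CE}. Let $\nu=\mu_K$, let $u$ be smooth and even, and set $v=u-a|x|^2/2$ for $a\in\R$. Pointwise,
\begin{align*}
\|\nabla^2v\|_{\HS}^2&=\|\nabla^2u\|_{\HS}^2-2a\Delta u+a^2n,\\
\langle T\nabla v,\nabla v\rangle&\geq-\langle\nabla^2W\nabla u,\nabla u\rangle-2a\langle\nabla W,\nabla u\rangle+a^2\langle\nabla W,x\rangle .
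\end{align*}
The hypothesis therefore gives
\[
\E_\nu(u)\geq2a\int\Lm u\dd\nu-a^2\int\Lm(|x|^2/2)\dd\nu .
\]
As this holds for all $a$, we obtain \eqref{eq:her}, and Theorem \ref{thm:rigid} applies.
\end{proof}

\subsection{A measure with no good position}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Fix $\theta\in(\frac34,1)$ and $\delta>0$, and put $a=2\delta/(1-\theta)$. Let $W$ be the convolution of $\|\cdot\|_\infty$ with a smooth even probability density supported in $[-\delta,\delta]^n$. Then $W$ is smooth, even and convex, and $W\geq\|\cdot\|_\infty$ by Jensen's inequality. Moreover,
\begin{equation}\label{eq:linear}
x_i>\max_{j\neq i}|x_j|+2\delta\quad\Longrightarrow\quad W(x)=x_i .
\end{equation}
Now fix an arbitrary scalar product. Norms, gradients and $\Lm$ all refer to it, while $e_1,\dots,e_n$ remains the standard basis.

\smallskip\noindent\textbf{Step 1: a line which is oblique to $\nabla W$.}
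Choose $i$ such that $|e_i|$ is minimal. Averaging over signs shows that some vector $v=e_i+\theta\sum_{j\neq i}\pm e_j$ satisfies
\[
|v|^2\geq|e_i|^2+\theta^2\sum_{j\neq i}|e_j|^2\geq\big(1+\theta^2(n-1)\big)|e_i|^2 .
\]
Let $p$ be the vector with $\langle p,x\rangle=x_i$ for all $x$. Then $|p|\geq1/|e_i|$ and $\langle p,v\rangle=1$. Hence the component $q$ of $p$ orthogonal to $v$ satisfies
\begin{equation}\label{eq:angle}
|q|^2|v|^2=|p|^2|v|^2-1\geq\theta^2(n-1).
\end{equation}

Take $d=v/|v|$ and $e=-q/|q|$, and write points of the axis as $sv$, so that $\sigma=s|v|$. By \eqref{eq:linear}, on the part $|s|>a$ of the axis,
\[
W=|s|,\qquad\partial_eW=-|q|\operatorname{sign}s,\qquad\nabla^2W=0.
\]
Since $W(sv)\geq|s|$ for all $s$, the number $\kappa=\lambda(|s|>a)$ is at least $e^{-a}$. Given $|s|>a$, the variable $|s|-a$ is standard exponential under $\lambda$.

\smallskip\noindent\textbf{Step 2: solving the equation on the axis.}
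Let $g$ be smooth, odd and compactly supported in $\{|s|>a\}$, and choose
\[
b=\frac{1+g\,\partial_eW}{n-1}.
\]
By \eqref{eq:axis1}, the function \eqref{eq:test} satisfies $\Lm u=1$ on the axis. The $\lambda$-integral of \eqref{eq:axis2} is
\[
J(g)=\int\frac{(1+g\,\partial_eW)^2}{n-1}+2\Big(\frac{\mathrm dg}{\mathrm d\sigma}\Big)^2\dd\lambda .
\]
The function $g_0=\frac1{4|q|}\operatorname{sign}(s)(|s|-a)_+$ is a limit of such $g$ in $H^1(\lambda)$. Using \eqref{eq:angle},
\[
J(g_0)=\frac{1-\frac\kappa2+\frac\kappa8}{n-1}+\frac{\kappa}{8|q|^2|v|^2}\leq\frac1{n-1}\Big(1-e^{-a}\,\frac{3-\theta^{-2}}8\Big).
\]
The right-hand side does not depend on the scalar product. If $\theta$ is close to $1$ and then $\delta$ is small, it is less than $\frac3{4(n-1)}+\frac\e2$. Fix a smooth $g$ as above with $J(g)<\frac3{4(n-1)}+\frac\e2$.

\smallskip\noindent\textbf{Step 3: solving the equation in the body.}
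Lemma \ref{lem:tube} gives bodies $K_k$ such that
\[
\E_{\mu_{K_k}}(u)\to J(g),\qquad c_k:=\int\Lm u\dd\mu_{K_k}\to1,\qquad\int(\Lm u-c_k)^2\dd\mu_{K_k}\to0 .
\]
Let $v_k$ be an even solution of $\Lm v_k=c_k-\Lm u$ in $K_k$ with vanishing normal derivative. By \eqref{eq:reilly}, $\E_{\mu_{K_k}}(v_k)\to0$.

The function $u_k=(u+v_k)/c_k$ satisfies $\Lm u_k=1$ in $K_k$. Since $W$ is convex, $\E_{\mu_{K_k}}^{1/2}$ is a seminorm, and so $\E_{\mu_{K_k}}(u_k)\to J(g)$. Any large $k$ gives the required pair. Finally, $\frac3{4(n-1)}<\frac1n$ exactly when $n\geq5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disp}]
Take $\mu$, $K$ and $u$ from Theorem \ref{thm:exp} with $\E_{\mu_K}(u)<1/n$, and extend $u$ to an even function in $C_c^\infty(\R^n)$. The measure $\mu_K$ is a total variation limit of probability measures $\nu=e^{-\Psi}\mu$ with $\Psi$ smooth, even and $\nabla^2\Psi\succ0$. For instance, normalize the choice in which $\Psi$ is $|x|^2/k$ plus $k$ times a mollification of $\operatorname{dist}(\cdot,K)$ at scale $k^{-2}$. So we can fix such a $\nu$ with
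\[
n\,\E_\nu(u)<\Big(\int\Lm u\dd\nu\Big)^2 .
\]

Let $\nu_t$ be the image of $\nu$ under $x+t\nabla u(x)$. For small $t$ this map is a diffeomorphism and the gradient of a convex function, so $(\nu_t)_{0\leq t\leq t_0}$ is a geodesic when $t_0$ is small. The function $-\log(\dd\nu_t/\dd\mu)$ is even. It equals $\Psi$ outside a fixed compact set, and converges to $\Psi$ in $C^2$ on that set as $t\to0$. Hence $\nu_t$ is admissible for small $t$.

By a change of variables, $D(t)=D(\nu_t\|\mu)$ satisfies
\[
D(t)=D(0)+\int W(x+t\nabla u)-W(x)-\log\det(I+t\nabla^2u)\dd\nu .
\]
Thus $D'(0)=-\int\Lm u\dd\nu$ and $D''(0)=\E_\nu(u)$. It follows that $(e^{-D/n})''>0$ near $t=0$.
\end{proof}

\section{A one-sided trace inequality and the proof of Theorem \ref{thm:disp}}\label{sec:pos}

In this section $W$ is convex and satisfies \eqref{eq:mix}. Then $W$ is smooth away from the origin and $W\leq C(1+|x|^2)$. By convexity, also $|\nabla W|\leq C(1+|x|)$. Admissible measures are log-concave, so they have finite moments and finite entropy.

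\subsection{The trace inequality}
The point of the following estimate is that large eigenvalues of $\nabla^2\psi$ do not contribute to it.

\begin{proposition}\label{prop:trace}
Let $\nu$ be admissible. Let $\psi$ be convex and finite in the interior of the support of $\nu$, with $\nabla\psi\in L_2(\nu)$. Then
\begin{equation}\label{eq:trace}
\int\langle\nabla W(x),x-\nabla\psi(x)\rangle\dd\nu\leq\int\tr(I-\nabla^2\psi)_+\dd\nu ,
\end{equation}
where $\nabla^2\psi$ is the Alexandrov Hessian.
\end{proposition}

\begin{proof}
Write $\dd\nu=e^{-\varphi}\dd\mu$, where $\varphi$ is even, convex and lower semicontinuous.

\smallskip\noindent\textbf{Step 1: smooth $\psi$.}
Assume that $\psi$ is smooth on $\R^n$ with bounded first and second derivatives. We claim that for every $s>0$,
\begin{equation}\label{eq:comp}
\int s\langle x,x-\nabla\psi\rangle\,e^{-s|x|^2/2-\varphi}\dd x\leq\int\tr(I-\nabla^2\psi)_+\,e^{-s|x|^2/2-\varphi}\dd x .
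\end{equation}
If $\varphi$ is finite and smooth, apply Lemma \ref{lem:stein} with $Y=x-\nabla\psi$ to the probability measure proportional to $e^{-s|x|^2/2-\varphi}$, which is centered because it is even. Since $0\preceq s\tau\preceq I$, we have $\tr\big(s\tau(I-\nabla^2\psi)\big)\leq\tr(I-\nabla^2\psi)_+$. This proves \eqref{eq:comp} in that case.

A general $\varphi$ is the almost everywhere limit of mollified Moreau envelopes. These are smooth, even, convex and bounded below by $\varphi(0)$, so \eqref{eq:comp} follows by dominated convergence.

Now integrate \eqref{eq:comp} against $m$, using
\[
\nabla W(x)\,e^{-W(x)}=\int s\,x\,e^{-s|x|^2/2}\dd m(s)\qquad(x\neq0).
\]
Fubini's theorem applies because $|\nabla W|(1+|x|)\in L_1(\nu)$. This gives \eqref{eq:trace}.

\smallskip\noindent\textbf{Step 2: general $\psi$.}
Suppose first that $\psi$ is convex and Lipschitz on $\R^n$. Its mollifications are covered by Step 1. Their gradients are uniformly bounded and converge to $\nabla\psi$ almost everywhere, and their Hessians converge almost everywhere to the Alexandrov Hessian. The integrand on the right of \eqref{eq:trace} takes values in $[0,n]$. Hence \eqref{eq:trace} passes to the limit.

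In general, set $\psi_R(x)=\inf_y\{\psi(y)+R|x-y|\}$. For large $R$ this is a finite, convex, $R$-Lipschitz function. It agrees with $\psi$ near every interior point of the support at which $\psi$ is differentiable with $|\nabla\psi|<R$. In particular, $|\nabla\psi_R|\leq|\nabla\psi|$ holds $\nu$-almost everywhere. Dominated convergence as $R\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disp}}
We use the notation of \eqref{eq:MA}, which gives
\[
D(t):=D(\nu_t\|\mu)=\int\log\rho_0\dd\nu_0+H(t)+U(t),
\]
where
\[
H(t)=-\int\log\det\big((1-t)I+tA\big)\dd\nu_0,\qquad U(t)=\int W(x_t)\dd\nu_0 .
\]
Both integrands are convex and continuous in $t\in[0,1]$. The first one is integrable at $t=1$ because $\nu_0$ and $\nu_1$ have finite entropy. By convexity, its positive part is then integrable for every $t$. So is its negative part, because the finite second moment of $\nu_t$ bounds $\int\rho_t\log\rho_t$ from below. Thus $H$ and $U$ are finite, convex and continuous on $[0,1]$.

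For $t\in(0,1)$, consider the symmetric matrix field
\[
S_t=(A-I)\big((1-t)I+tA\big)^{-1}.
\]
Its eigenvalues lie between $-1/(1-t)$ and $1/t$. Hence $H$ is smooth on $(0,1)$, with
\begin{equation}\label{eq:H}
H'(t)=-\int\tr S_t\dd\nu_0,\qquad H''(t)=\int\|S_t\|_{\HS}^2\dd\nu_0 .
\end{equation}
If $0<\xi\leq1$ then $1-t+t\xi\leq1$, and if $\xi\geq1$ then $1-t+t\xi\leq\xi$. Applying this to the eigenvalues of $A$ gives
\begin{equation}\label{eq:eig}
\tr(I-A)_+\leq\tr(S_t)_-,\qquad\tr(I-A^{-1})_+\leq\tr(S_t)_+ .
\end{equation}

Since $U$ is convex, its derivative is controlled by its values at the two endpoints, where the measures are admissible. Proposition \ref{prop:trace} for $(\nu_0,\psi)$ and \eqref{eq:eig} give, for almost every $t$,
\[
U'(t)\geq U'(0+)=\int\langle\nabla W(x),\nabla\psi(x)-x\rangle\dd\nu_0\geq-\int\tr(S_t)_-\dd\nu_0 .
\]
In the same way, Proposition \ref{prop:trace} for $(\nu_1,\psi^*)$, together with \eqref{eq:MA} and \eqref{eq:eig}, gives
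\[
U'(t)\leq U'(1-)=\int\langle\nabla W(y),y-\nabla\psi^*(y)\rangle\dd\nu_1\leq\int\tr(S_t)_+\dd\nu_0 .
\]
Adding $H'(t)$ from \eqref{eq:H}, we obtain
\[
-\int\tr(S_t)_+\dd\nu_0\leq D'(t)\leq\int\tr(S_t)_-\dd\nu_0 .
\]
By the Cauchy--Schwarz inequality, $D'(t)^2\leq nH''(t)$ almost everywhere. As $U$ is convex, it follows that $D''\geq(D')^2/n$ in the sense of measures on $(0,1)$. Therefore
\[
\big(e^{-D/n}\big)''=-\frac1n\,e^{-D/n}\Big(D''-\frac{(D')^2}n\Big)\leq0 .
\]
Since $D$ is continuous on $[0,1]$, the proof is complete. \qed

\begin{remark}\label{rem:marg}
Theorem \ref{thm:disp} implies the concavity principle of \cite[Theorem 1]{CE} for these weights. Let $\Phi\geq0$ be concave on a convex subset of $\R^{n+1}$, even in $x$, and extended by zero. For $\beta>0$, put
\[
\phi(r)=\Big(\int\Phi(r,x)^\beta\dd\mu(x)\Big)^{1/(\beta+n)}.
\]
Suppose that $\phi(r_0),\phi(r_1)\in(0,\infty)$. Let $\nu_0,\nu_1$ be the admissible measures proportional to $\Phi(r_0,\cdot)^\beta\mu$ and $\Phi(r_1,\cdot)^\beta\mu$, and set
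\[
r_t=(1-t)r_0+tr_1,\qquad M(t)=e^{-D(\nu_t\|\mu)/n},\qquad G(t)=\exp\int\log\Phi(r_t,x_t)\dd\nu_0 .
\]
Jensen's inequality gives $\phi(r_t)\geq M(t)^{n/(\beta+n)}G(t)^{\beta/(\beta+n)}$, with equality for $t=0$ and $t=1$. The function $M$ is concave by Theorem \ref{thm:disp}, and $G$ is a geometric mean of concave functions. Hence $\phi(r_t)\geq(1-t)\phi(r_0)+t\phi(r_1)$.
\end{remark}

\section{Further remarks and open problems}\label{sec:last}

\subsection{The choice of metric}
Theorems \ref{thm:rigid} and \ref{thm:exp} concern gradient fields for a scalar product which is fixed before the body $K$ is chosen. They do not conflict with \cite{OAI}. There, as explained in \cite{LSX}, the test fields are gradients in the moment coordinates of the measure under consideration. Those coordinates change with the body.

\subsection{Radial weights}
Assumption \eqref{eq:mix} entered the proof of Theorem \ref{thm:disp} only through Proposition \ref{prop:trace} and the growth bounds on $W$.

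\begin{question}
Do \eqref{eq:trace} and Theorem \ref{thm:disp} hold for every rotationally invariant log-concave weight?
\end{question}

\subsection{Other couplings}
Corollary \ref{cor:disp} rules out optimal transport for a quadratic cost chosen in terms of $\mu$ alone. It leaves open the following question, in the spirit of \cite{AR,AL}.

\begin{question}
Let $\mu$ be even and log-concave, let $\nu_0,\nu_1$ be admissible and let $t\in(0,1)$. Is there a coupling $(X_0,X_1)$ of $\nu_0$ and $\nu_1$ such that the law $\nu_t$ of $(1-t)X_0+tX_1$ satisfies
\[
e^{-D(\nu_t\|\mu)/n}\geq(1-t)\,e^{-D(\nu_0\|\mu)/n}+t\,e^{-D(\nu_1\|\mu)/n}\,?
\]
\end{question}

\end{document}
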